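# Uniform covers by tours below five-sixths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haddadan, Newman and Ravi proved that the everywhere $\frac{18}{19}$ vector of a 3-edge-connected cubic graph dominates a convex combination of tours. The constant was later lowered to $\frac{17}{18}$, and Sebő's conjecture asks for $\frac89$. We prove the bound $\frac56-\frac1{3000}$ for all 3-edge-connected graphs. The value $\frac56$ is a barrier for every distribution in which each edge has odd multiplicity with probability at most one half. We pass it by an induction whose potential measures how much depends on the parity of an edge. For the constant $\frac56$, we also find the convex combination in deterministic polynomial time.

## 1 Introduction

A *tour* of a graph $G=(V,E)$ is a vector $T\in\{0,1,2\}^E$ whose multigraph is connected, spanning and Eulerian. The four-thirds conjecture for the traveling salesman problem (TSP) says that $\frac43x$ dominates a convex combination of tours whenever $x$ is feasible for the subtour elimination relaxation. Wolsey [16] proved this with factor $\frac32$. Karlin, Klein and Oveis Gharan [10] improved that factor by a very small constant. Uniform vectors are a basic test case.

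**Definition 1.** An *$\alpha$-uniform cover* of $G$ is a convex combination of tours in which every coordinate is at most $\alpha$.

The everywhere $\frac23$ vector of a 3-edge-connected cubic graph is feasible for the relaxation. This led Sebő [14] to the following special case of the four-thirds conjecture.

**Conjecture 1.** Every 3-edge-connected cubic graph has an $\frac89$-uniform cover.

The first constant below 1 was $\frac{18}{19}$, due to Haddadan, Newman and Ravi [9]. Haddadan and Newman [7] obtained $\frac{17}{18}$. For Hamiltonian graphs, Boyd and Sebő [3] obtained $\frac67$, which was improved to $\frac{29}{34}$ in [7].

A natural target beyond Conjecture 1 is $\frac56$. A tour on $n$ vertices with $k$ edges of multiplicity one has length at least $2(n-1)-k$. So a cover of a cubic graph in which each edge is odd with probability at most $\frac12$ has $\alpha\ge\frac56-O(1/n)$. The same constant corresponds to the length $5n/4$ that Wigal, Yoo and Yu [15] proved for unweighted simple 2-connected cubic graphs, where it is asymptotically tight. Our main result is that 3-edge-connected graphs do strictly better, with arbitrary weights.

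**Theorem 1.** Every 3-edge-connected graph has a $\left(\frac56-\frac1{3000}\right)$-uniform cover.

In particular, Conjecture 1 holds. Our proof of Theorem 1 does not give a polynomial-time algorithm. A variant without the potential does.

**Theorem 2.** A $\frac56$-uniform cover of a 3-edge-connected graph can be found in deterministic polynomial time.

Suppose that the everywhere $\frac23$ vector is optimal for the relaxation, as it is for node-weighted 3-edge-connected cubic graphs [9]. Then Theorem 1 bounds the integrality ratio by $\frac54-\frac1{2000}$, and Theorem 2 gives a $\frac54$-approximation. Since tours are 2-edge-connected, Theorem 2 also improves the polynomial-time constant $\frac78$ for covers by 2-edge-connected multigraphs [1, 8]. Without a bound on the running time, $\frac79$ is known for that problem [11].

### 1.1 Outline and Organization

We grow a path from a root. At each step the path takes one of two edges. The other edge is deleted, and its far end is suppressed. That vertex is visited for free if the new edge has odd multiplicity, so the new edge carries a reward for being odd. On average this step breaks even at $\frac56$.

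To gain more, we use the rewards. If two competing rewards differ, we favor the larger. If they are equal and small, merging them increases a potential. If both are large, a second reduction makes one of the two edges odd without deleting the other.

Several ingredients have precedents. Gluing over 3-edge cuts goes back to Cornuéjols, Naddef and Pulleyblank [5] and was developed for tours in [7]. Induction by edge deletion was used for uniform covers in [2, 11]. Induction on a cycle through a prescribed edge is central to [15]. Our second reduction resembles a Pósa rotation [13].

Section 2 contains the tools. Section 3 proves Theorem 1, and Section 4 proves Theorem 2.

## 2 Preliminaries and Tools

Graphs may have parallel edges but no loops. We write $\delta(X)$ for the set of edges leaving $X$, and $z^+=\max\{z,0\}$. A cut is *nontrivial* if both sides have at least two vertices.

In a 3-edge-connected cubic graph, a nontrivial 3-edge cut is a matching. Contracting either side gives a smaller 3-edge-connected cubic graph with at least four vertices. A *core* is a 3-edge-connected cubic graph with at least four vertices and no nontrivial 3-edge cut. Cores are simple, and all except $K_4$ are triangle-free. The cores with at most six vertices are $K_4$ and $K_{3,3}$.

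### 2.1 Reductions

**Lemma 1.** Every 3-edge-connected graph is a contraction of a 3-edge-connected cubic graph of linear size.

*Proof.* Replace each vertex of degree $d\ge4$ by a prism $C_d\times K_2$ in which every edge of one $d$-cycle is subdivided once. Attach the original edges to the subdivision vertices.

A cut with at most two edges must split one of these gadgets. Prisms are 3-edge-connected, so the cut consists of the two gadget edges at a subdivision vertex. Moving that vertex across gives a one-edge cut that splits no gadget, a contradiction. ∎

**Lemma 2.** Let $G$ be a core on $n$ vertices.

(a) Deleting an edge and suppressing its ends gives a 3-edge-connected cubic graph.

(b) If $n\ge6$, so does deleting a vertex and suppressing its three neighbors.

(c) Let $n\ge8$, let $u$ have neighbors $w,r,w'$, and let $w$ have neighbors $u,y,z$. Put $G_0=G-\{u,w\}$. At least one of $G_0+ry+w'z$ and $G_0+rz+w'y$ is 3-edge-connected.

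*Proof.* For (a) and (b), take a cut of the reduced graph with at most two edges. Put each suppressed vertex on the side of one of its remaining neighbors. In (b), put the deleted vertex with the majority of its neighbors. This adds at most one edge to the cut, and hence exactly one. Each side now contains an end of that edge and a vertex of the reduced graph. So $G$ has a nontrivial 3-edge cut, a contradiction.

For (c), take a cut of $G_0+ry+w'z$ with at most two edges. If one side contains at least three of $r,y,w',z$, adding $u,w$ to that side gives a cut of $G$ of the same size. If the cut consists of the two new edges, either side is left by only two edges of $G$. Both cases are impossible. Hence $G_0$ has a cut with at most two edges separating $\{r,y\}$ from $\{w',z\}$.

If the second graph also fails, another such cut separates $\{r,z\}$ from $\{w',y\}$. The two cuts divide $G_0$ into four sets, each containing one of $r,y,w',z$. Their cuts in $G$ have total size at most $8+4$, so each has size three. Each set is therefore a single vertex, and $n=6$. ∎

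### 2.2 Costs and a Potential

Each edge has two weights $a_e,b_e\ge0$. For a vector $T$ of multiplicities, put $\bar T_e=T_e\bmod2$ and
$$c(T)=\sum_e\Big(a_e\big(T_e-\tfrac56\big)+b_e\big(\tfrac12-\bar T_e\big)\Big).$$

**Suppression.** Suppose that we suppress a vertex $w$ with edges $e,e'$, creating an edge $h$. We choose an *attaching edge* at $w$. It is $e$, $e'$ or a deleted third edge, and its $a$-weight $\rho$ must be at most $\min\{a_e,a_{e'}\}$. Unless stated otherwise, it is the lighter of $e,e'$. Set
$$a_h=a_e+a_{e'}-\rho,\qquad b_h=b_e+b_{e'}+\rho .$$
Note that $a_h\ge\max\{a_e,a_{e'}\}$.

To lift a solution, give both $e$ and $e'$ multiplicity $T_h$. If $T_h=0$, also add two copies of the attaching edge. The number of added copies is $2-T_h-\bar T_h$, so
$$\text{lifting increases the cost by exactly }\tfrac23\rho. \tag{1}$$

**The potential.** Put $\varepsilon=\frac1{3000}$. Let $g$ equal $1$ on $[0,\frac12]$, equal $4.2$ on $[1,2]$, and equal $4.2^2=17.64$ on $[3,\infty)$, with linear interpolation in between. Define
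$$\gamma(a,b)=\varepsilon\,a\,g(b/a),\qquad\gamma(0,b)=0.$$
We write $\gamma_e=\gamma(a_e,b_e)$ and $\gamma(F)=\sum_{e\in F}\gamma_e$.

**Lemma 3.**

(i) The function $\gamma$ is nondecreasing in $b$, and $\varepsilon a\le\gamma(a,b)\le\min\{0.006a,\ \varepsilon a+0.002b\}$.

(ii) In a suppression with $\rho=\min\{a_e,a_{e'}\}$, we have $\gamma_e+\gamma_{e'}\le\gamma_h+0.006\rho$.

(iii) In any suppression, put $t=a_e+a_{e'}-2\rho$ and $x=(\min\{b_e,b_{e'}\}-2\rho)^+$. Then
$$\gamma_e+\gamma_{e'}\le\tfrac{10}{21}\big(\gamma_h+0.01|b_e-b_{e'}|\big)+0.012t+0.009x .$$

*Proof.* Part (i) holds because $g$ is nondecreasing and $1\le g(y)\le\min\{18,1+6y\}$. In (ii), $\gamma_h$ is at least the potential of the heavier edge, and (i) bounds the potential of the lighter one.

For (iii), with $y=b/a$ we have $|\partial\gamma/\partial a|=\varepsilon|g(y)-yg'(y)|\le22.68\varepsilon<0.008$. Replacing $a_e,a_{e'},a_h$ by $\rho$ therefore changes the potential terms by at most $0.012t$ in total. So we may assume that all three equal $\rho$. The case $\rho=0$ is trivial, and otherwise we scale to $\rho=1$.

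The slope of $g$ is at most $13.44$, and $13.44\varepsilon<\frac{10}{21}\cdot0.01$. Increasing the larger of $b_e,b_{e'}$ thus preserves the inequality, and we may assume $b_e=b_{e'}=y$. It remains to show that
$$2g(y)\le\tfrac{10}{21}\,g(2y+1)+27(y-2)^+ .$$
For $y\le2$ this is an equality, since $g(2y+1)=4.2\,g(y)$. For $y>2$, the right side is $8.4+27(y-2)$ and the left side is at most $8.4+26.88(y-2)$. ∎

### 2.3 Rooted Graphs and Connectors

A *rooted graph* is a 3-edge-connected cubic graph $G$ with a root $r$ and weights $a,b$ on the edges of $H=G-r$. The *root edges* are $f_i=ru_i$ for $i=1,2,3$. We use $i,j,k$ for an ordering of $1,2,3$.

If $G$ has at least four vertices, let $E_i$ be the pair of edges of $H$ at $u_i$, and put
$$M_i=a(E_i),\qquad m_i=\min_{e\in E_i}a_e\le M_i/2.$$

A *pattern* is a vector $\pi\in\{0,1\}^3$ with even sum. The patterns are $0,\pi^1,\pi^2,\pi^3$, where $\pi^k$ has its only zero in position $k$. A *$\pi$-connector* is a vector $T\in\{0,1,2\}^{E(H)}$ that is connected and spanning in $H$, and has all degrees even once $\pi_i$ copies of each $f_i$ are added. Every pattern has a connector because $H$ is connected. Define
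$$\varphi(\pi)=\gamma(E(H))+\min\{c(T):T\text{ is a }\pi\text{-connector}\},\qquad I_i=\tfrac12\big(\varphi(\pi^j)+\varphi(\pi^k)\big).$$
Thus $I_i$ averages over the two patterns that use $f_i$.

For a pair of edges $F=\{e,e'\}$, put
$$R(F)=0.3\min\{a_e,a_{e'}\}+0.1|a_e-a_{e'}|+0.01|b_e-b_{e'}| .$$
Lemma 3(i) gives
$$\gamma(F)-R(F)\le-0.288\min\{a_e,a_{e'}\}. \tag{2}$$

## 3 Uniform Covers

Put $\tau=0.014$. We deduce Theorem 1 from the following statement.

**Proposition 4.** Every rooted graph with $n\ge4$ vertices has the following properties.

**(A)** For each $i$, we have $I_i\le\gamma(E_i)-R(E_i)-\tau(m_j+m_k)$.

**(B)** For each ordered pair $i\ne j$, there are *prices* $\beta_1,\beta_2,\beta_3\ge0$ such that every pattern satisfies
$$\varphi(\pi)\le\sum_{l=1}^3\beta_l\big(\tfrac12-\pi_l\big)-0.01\beta_i-\tau m_j .$$

*Proof of Theorem 1.* By the minimax theorem, it suffices to find, for any weights $a\ge0$, a tour of weight at most $(\frac56-\varepsilon)a(E)$. By Lemma 1, with weight zero on the new edges, we may assume that $G$ is cubic.

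Choose a root, set $b=0$, and choose a pattern uniformly at random. By (B), the mean of $\varphi$ is at most zero. This also holds trivially when $n=2$. So a cheapest connector has mean weight at most $(\frac56-\varepsilon)a(E(H))$.

Complete the connector to a tour by adding the root edges of the pattern. For the pattern $0$, add two copies of the lightest root edge. The added edges have mean weight at most $\frac23a(\delta(r))$. ∎

We prove Proposition 4 by induction on $n$, for all weights at once. We will use the following consequence of (A) for smaller graphs.

**Lemma 5.** Let $G'$ be a 3-edge-connected cubic graph with fewer than $n$ vertices. Let $f=vv'$ be an edge, and let weights be given on $E(G')-f$. There is a tour $T$ with $T_f=1$ such that
$$c(T)+\gamma(E(G')-f)\le-0.327\,a(\delta(v)-f)-0.288\min_{e\in\delta(v')-f}a_e .$$
The last term is omitted if $G'$ has two vertices.

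*Proof.* Root $G'$ at $v$ and average over the two patterns that use $f$. The other two root edges have mean cost $-\frac13a(\delta(v)-f)$ and potential at most $0.006\,a(\delta(v)-f)$. Apply (A) and (2) to the remaining edges. ∎

### 3.1 Gluing over 3-Edge Cuts

Suppose that $\delta(X)$ is a nontrivial 3-edge cut with $r\notin X$. The *inner graph* is $G/(V\setminus X)$, rooted at the contracted vertex. The *outer graph* is $G/X$, rooted at $r$. A $\pi$-connector of the outer graph, together with $\pi$, determines a pattern $\sigma$ on $\delta(X)$. Adding a $\sigma$-connector of the inner graph gives a $\pi$-connector of $G$.

Suppose that, for some $\beta\ge0$ and some $K$, every $\sigma$ that can occur satisfies
$$\varphi_{\rm in}(\sigma)\le K+\sum_{e\in\delta(X)}\beta_e\big(\tfrac12-\sigma_e\big). \tag{3}$$
In the outer graph, raise $b_e$ by $\beta_e$ for each $e\in\delta(X)\setminus\delta(r)$, and mark the resulting quantities with primes. Then
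$$\varphi(\pi)\le\varphi'(\pi)+K+\sum_{f_l\in\delta(X)}\beta_{f_l}\big(\tfrac12-\pi_l\big)-\sum_{e\in\delta(X)\setminus\delta(r)}(\gamma'_e-\gamma_e). \tag{4}$$
Each difference $\gamma'_e-\gamma_e$ is nonnegative. Since $\delta(X)$ is a matching, it contains at most one root edge $f_l$, and in that case both edges of $E_l$ lie inside $X$.

*Property (B).* Obtain (3) from (B) for the inner graph. If $f_i$ or $f_j$ lies in $\delta(X)$, let it play the same role there. Apply (B) to the outer graph with the pair $(i,j)$, and add the two prices on a common root edge. By (4), this proves (B). The term $-\tau m_j$ comes from whichever graph contains $u_j$.

*Property (A) when $u_i\notin X$.* Again obtain (3) from (B). At most one edge $e\in E_i$ lies in $\delta(X)$. If there is one, let it be the first member of the ordered pair. If a root edge $f_l$ lies in $\delta(X)$, let it be the second.

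Average (4) over $\pi^j$ and $\pi^k$, which cancels the price of the root edge, and apply (A) to the outer graph. Raising $b_e$ lowers $R(E_i)$ by at most $0.01\beta_e$, and $K$ pays for this. The increase of $\gamma(E_i)$ is cancelled by the last sum in (4). If $u_l\in X$, then $K$ also supplies the term $-\tau m_l$.

*Property (A) when $u_i\in X$.* Now $f_i\in\delta(X)$, and only the two patterns $\sigma$ that use $f_i$ occur. By (A), their values $\varphi_{\rm in}(\sigma)$ have average at most $K=\gamma(E_i)-R(E_i)$. So (3) holds with a nonnegative price on one of the other two cut edges and no other prices. By (A) and (2), the outer graph has $I'_i\le-\tau(m_j+m_k)$. Now (4) gives (A).

From here on, $G$ is a core.

### 3.2 Property (A) for Cores

Take $i=1$ and write $u=u_1$. Let $E_1=\{e_1,e_2\}$, where $e_p=uw_p$ has weights $a_p,b_p$. Put $A=|a_1-a_2|$, and assume that $\Delta=b_1-b_2\ge0$. Then
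$$R(E_1)=0.15(a_1+a_2)-0.05A+0.01\Delta. \tag{5}$$
Throughout, $\{p,q\}=\{1,2\}$.

**The graph $K_4$.** The two patterns ask for odd degree at $u$ and $w_p$, for $p=1,2$. For pattern $p$, take $e_p$ once and $e_q$ twice with probability $\theta_p$. Otherwise take the path $uw_qw_p$. Choose
$$\theta_1=\tfrac16+\varepsilon+0.01,\qquad \theta_2=\tfrac16+\varepsilon-0.01.$$

Average over the two patterns. Both $e_1$ and $e_2$ have mean multiplicity $\frac23+\varepsilon$, and they are odd with probabilities $0.51$ and $0.49$. Since $m_2+m_3\le a_1+a_2$, their mean cost is
$$-(\tfrac16-\varepsilon)(a_1+a_2)-0.01\Delta\le-R(E_1)-\tau(m_2+m_3).$$
The edge $w_1w_2$ is used once with probability $\frac56-\varepsilon$ and is otherwise unused. By Lemma 3(i), its mean cost is at most $-\gamma_{w_1w_2}$. This proves (A).

**The graph $K_{3,3}$.** Each of the two patterns is realized by two Hamilton paths of $H=K_{2,3}$. Take the one starting with $e_1$ with probability $0.51$, and the other one otherwise. The mean cost of $E_1$ is at most $-0.32M_1-0.01\Delta\le-R(E_1)$. Every other edge is used once with probability between $0.745$ and $0.755$, so its mean cost is at most $-0.078a_e\le-\gamma_e-\tau a_e$. This proves (A).

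**Cores with $n\ge8$.** Put $J=I_1-\gamma(E_1)+\tau(m_2+m_3)$. We must show that $J+R(E_1)\le0$.

Let $F_p=\delta(w_p)-e_p$. Since $G$ is triangle-free, $E_1,F_1,F_2$ are disjoint subsets of $E(H)$. Let $\rho_p$ be the least $a$-weight in $\delta(w_p)$, and define the nonnegative numbers
$$s_p=a_p-\rho_p,\qquad t_p=a(F_p)-2\rho_p,\qquad x_p=\Big(\min_{e\in F_p}b_e-2\rho_p\Big)^+ .$$

*First reduction.* Delete $e_q$. Suppress $u$, so that $rw_p$ becomes the first root edge. Suppress $w_q$ to an edge $h_q$, with an attaching edge of weight $\rho_q$. By Lemma 2(a) we obtain a smaller rooted graph, and $m_2,m_3$ do not decrease.

A connector of this graph lifts to one of $G$ by adding $e_p$ once and undoing the suppression of $w_q$. By (1) and (A), we get $J\le N_p$, where
$$N_p=\tfrac16a_p-\tfrac56a_q+\tfrac12(b_q-b_p)+\tfrac23\rho_q-R(F_p)+\gamma(F_1\cup F_2)-\gamma_{h_q}. \tag{6}$$
For $F_p=\{e,e'\}$, the definition of $R$ gives
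$$R(F_p)\ge0.3\rho_p+0.1t_p+0.01|b_e-b_{e'}|. \tag{7}$$

Average $N_1$ and $N_2$ with weights $\lambda_1=\frac{11}{21}$ and $\lambda_2=\frac{10}{21}$. Using (5), (7) and Lemma 3(iii), we obtain
$$J+R(E_1)\le\sum_{p=1}^2\Big[\tfrac1{30}\big(\lambda_p-\tfrac12\big)\rho_p+\big(\lambda_p-\tfrac{41}{60}\big)s_p+(0.012-0.1\lambda_p)t_p+0.009x_p\Big]-0.05A-\big(\tfrac1{42}-0.01\big)\Delta .$$
The terms in $\rho_1,\rho_2$ sum to $(\rho_1-\rho_2)/1260\le(A+s_2)/1260$. Hence
$$J+R(E_1)\le0.009(x_1+x_2)-0.15(s_1+s_2)-0.035(t_1+t_2)-0.049A-0.0138\Delta. \tag{8}$$
If $x_1=x_2=0$, we are done. Otherwise choose $p$ with $x_p\ge x_q$, so that $x_p>0$.

*Second reduction.* By Lemma 2(c), we can write $F_p=\{e,e'\}$ with $e=w_py$ and $e'=w_pz$ so that
$$G'=G-\{u,w_p\}+ry+w_qz$$
is 3-edge-connected. Its first root edge is $ry$. Write $h=w_qz$ for the other new edge. Lift a connector $T$ of $G'$ as follows.

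- If $T_h=0$, take $e_p$ and $e$ once.
- If $T_h=1$, take $e_q,e,e'$ once and $e_p$ twice.
- If $T_h=2$, take $e_p$ and $e$ once, and one of $e_q,e'$ twice.

All three cases give the correct parities, and the first two are clearly connected. In the third, deleting $h$ leaves at most two components, which contain $w_q$ and $z$. The vertices $u,w_p$ join the component of $y$. One of $e_q,e'$ reaches the other component, if there is one, and we double that edge.

Let $\underline a$ and $\overline a$ be the minimum and maximum of $a_q,a_{e'}$, and put
$$\kappa=a_p+\underline a+b_p-b_q-b_{e'}.$$
In all three cases, the four edges $e_p,e_q,e,e'$ cost at most
$$\overline a\big(T_h-\tfrac56\big)+\kappa\big(\bar T_h-\tfrac12\big)+\tfrac23a_p-\tfrac13\underline a+\tfrac16a_e-\tfrac12b_e .$$
Give $h$ the weights $a_h=\overline a+\kappa^+$ and $b_h=(-\kappa)^+$. Since $\bar T_h\le T_h$, the first two terms are at most the cost of $h$ plus $\kappa^+/3$. Again $m_2,m_3$ do not decrease. Applying (A) and (2) to $G'$, and discarding $\gamma_h\ge0$, gives
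$$J\le\tfrac23a_p-\tfrac13\underline a+\tfrac16a_e-\tfrac12b_e+\tfrac13\kappa^++\gamma(F_p).$$

We have $a_p=\rho_p+s_p$. Both $a_e$ and $a_{e'}$ lie between $\rho_p$ and $\rho_p+t_p$, and both $b_e$ and $b_{e'}$ are at least $2\rho_p+x_p$. It follows that
$$\underline a\ge\rho_p-A,\qquad \kappa^+\le s_p+t_p+\Delta,\qquad \gamma(F_p)\le0.006(2\rho_p+t_p).$$
Also $R(E_1)\le0.3a_p+0.1A+0.01\Delta$. After substitution, the coefficient of $\rho_p$ is $-0.188$. Dropping that term gives
$$J+R(E_1)\le-\tfrac12x_p+1.3s_p+0.51t_p+0.44A+0.35\Delta. \tag{9}$$

Add $0.036$ times (9) to (8). Since $0.009(x_1+x_2)\le0.018x_p$, and all other coefficients remain negative, the right side is at most zero. This proves (A).

### 3.3 Property (B) for Cores

**Lemma 6.** For every ordering $i,j,k$,
$$\varphi(\pi^i)\le0.673m_i-0.327M_j, \tag{10}$$
$$\varphi(0)\le0.673(m_i+m_k)+0.173M_j, \tag{11}$$
$$\tfrac14\sum_\pi\varphi(\pi)\le-\tau(m_1+m_2+m_3). \tag{12}$$

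*Proof.* Let $G_i$ arise by deleting $f_i$ and suppressing $r$ and $u_i$. By Lemma 2(a), we can apply Lemma 5 to its new edge $f=u_ju_k$, with $v=u_j$. A tour remains connected when one edge is removed. So removing $f$ and lifting at $u_i$ gives a $\pi^i$-connector. Now (1) and Lemma 3(ii) give (10).

Suppose that $n\ge6$. Let $G^*$ arise from $H$ by suppressing $u_1,u_2,u_3$, as in Lemma 2(b). Let $P_j$ be the sum, over the two neighbors $w$ of $u_j$ in $H$, of the least $a$-weight in $\delta(w)$. Then $P_j\le M_j$.

Apply Lemma 5 to the edge of $G^*$ that replaces $u_j$, and average over its two orientations. Lifting gives a $0$-connector that uses both edges of $E_j$ once. Suppression does not lower $a$-weights, and $\frac12(2\cdot0.327+0.288)=0.471$. Therefore
$$\varphi(0)\le0.673(m_i+m_k)+\tfrac16M_j-\tfrac12b(E_j)+\gamma(E_j)-0.471P_j . \tag{13}$$
This implies (11).

For $K_4$, put $e=u_iu_k$. If $a_e\le m_i+m_k$, the triangle $H$ gives (11). Otherwise $m_i+m_k=M_j$. Averaging the triangle with the connector that doubles both edges of $E_j$ then gives $\varphi(0)\le0.673M_j$, and (11) follows.

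We turn to (12). In $K_4$ and $K_{3,3}$, use a uniformly random Hamilton path for each nonzero pattern. For the pattern $0$, use the triangle in $K_4$. In $K_{3,3}$, use a random 4-cycle and a random doubled edge at the remaining vertex. For a uniformly random pattern, each edge has mean multiplicity $\frac34$ and is odd with probability at least $\frac23$. The left side of (12) is then at most $(0.006-\frac1{12})a(E(H))$. This suffices, because $m_1+m_2+m_3\le a(E(H))$.

For $n\ge8$, average the two bounds (6) equally, and use (7) and Lemma 3(i). For every $j$, this gives
$$I_j\le\gamma(E_j)-\tau(m_i+m_k)-\tfrac13M_j+0.1954P_j .$$
Add these three inequalities to the average of the three inequalities (13). The result is
$$\sum_\pi\varphi(\pi)\le\sum_{j=1}^3\Big[\tfrac43\gamma(E_j)-\tfrac16b(E_j)-\tfrac5{18}M_j+0.0384P_j+(0.4487-2\tau)m_j\Big].$$
By Lemma 3(i), the first two terms in the bracket sum to at most $0.0005M_j$. Since $P_j\le M_j$ and $M_j\ge2m_j$, the bracket is at most
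$$-0.2388M_j+(0.4487-2\tau)m_j\le-(0.0289+2\tau)m_j\le-4\tau m_j .\qquad∎$$

We now prove (B). For a distribution $\mu$ on patterns, write $p_l=\Pr_\mu[\pi_l=1]$. These three numbers determine $\mu$. By linear programming duality, (B) is equivalent to
$$\mathbb E_\mu\varphi\le-\tau m_j\quad\text{whenever }p_i\ge0.49\text{ and }p_j,p_k\ge\tfrac12 . \tag{14}$$

Suppose first that every $p_l$ is at least $\frac12$. Then $\mu$ is a mixture of four distributions. The uniform distribution has weight $4\mu(0)$. For each $l$, the uniform distribution on the two patterns using $f_l$ has weight $2p_l-1$. By (12), (A) and (2),
$$\mathbb E_\mu\varphi\le-\tau(m_1+m_2+m_3). \tag{15}$$

Now let $p_i=\frac12-d$ with $0<d\le0.01$. The conditions $p_j,p_k\ge\frac12$ say that
$$\mu(\pi^i)-\mu(0)\ge|\mu(\pi^j)-\mu(\pi^k)|.$$
Remove total mass $2d$ from $\pi^i$ and $0$. Take it from both at equal rates until $0$ is exhausted, and then from $\pi^i$ alone.

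The displayed inequality survives. This is clear for equal removal. If $0$ is exhausted, the remaining mass of $\pi^i$ is $\mu(\pi^j)+\mu(\pi^k)$. So the normalized remainder has all three marginals at least $\frac12$ and satisfies (15).

At least $d$ of the removed mass comes from $\pi^i$. By (10) and (11),
$$\mathbb E_\mu\varphi\le-(1-2d)\tau(m_1+m_2+m_3)+1.346\,d\,(m_i+m_k)-0.154\,d\,M_j .$$
Since $1.346d\le(1-2d)\tau$ and $0.154M_j\ge2\tau m_j$, inequality (14) follows. This completes the proof of Proposition 4, and hence of Theorem 1.

## 4 An Algorithm for Uniform Covers

The prices in Section 3 depend on the unknown values of $\varphi$. If we drop the potential, explicit bounds can replace these values. In this section we take $\gamma\equiv0$, and we put $M_i=0$ when $n=2$.

**Lemma 7.** For a rooted graph with rational weights, we can compute prices $\beta_l\ge M_l/3$ in polynomial time. Given any pattern $\pi$, we can then construct in polynomial time a $\pi$-connector with $c(T)\le\sum_l\beta_l(\frac12-\pi_l)$.

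*Proof.* We use induction, and the case $n=2$ is trivial. At a nontrivial 3-edge cut, we add the inner prices to the outer $b$-weights or prices, as in Section 3.1. The bound $\beta_l\ge M_l/3$ comes from the graph containing $u_l$. So let $G$ be a core.

We first record a consequence of the induction hypothesis. In a smaller graph, let $f=vv'$ lie in a 3-edge cut $\delta(X)$. Apply the lemma to both sides of the cut. Of the two patterns that use $f$, take the one with the smaller total bound. This gives a tour with $T_f=1$ whose cost, not counting $f$, satisfies
$$c(T)\le-\tfrac13a(\delta(X)-f)-\tfrac16a\big((\delta(v)\cup\delta(v'))\setminus\delta(X)\big). \tag{16}$$

It suffices to compute bounds $\psi(\pi)$ on the costs of connectors that we can construct, such that
$$\psi(\pi^j)+\psi(\pi^k)\le-\tfrac13M_i\ \text{ for each }i,\qquad\sum_\pi\psi(\pi)\le0. \tag{17}$$
Indeed, put $\beta_i=-\psi(\pi^j)-\psi(\pi^k)$. Then $\sum_l\beta_l(\frac12-\pi_l)$ equals $\psi(\pi)$ for $\pi\ne0$, and is at least $\psi(0)$ for $\pi=0$.

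For $K_4$, take $\psi=\varphi$. The distributions of Section 3, with $\theta_1=\theta_2=\frac16$, prove (17). For $n\ge6$, let $\psi(\pi)$ be the least of the following bounds for $\pi$, over all orderings $i,j,k$.

*First bound.* Apply (16) to $G_k$ with $f=u_iu_j$ and $X=\{u_j\}$. By (1),
$$\psi(\pi^k)\le\tfrac13M_k-\tfrac13M_j-\tfrac16M_i. \tag{18}$$
Adding the same bound with $j$ and $k$ exchanged proves the first part of (17).

*Second bound.* The edge $f$ lies in no nontrivial 3-edge cut of $G_k$. Otherwise, placing $u_k$ and $r$ on the side of a neighbor of $u_k$ would give such a cut in $G$.

Repeatedly contract the side of a nontrivial 3-edge cut that does not contain $f$, adding its prices to $b$. We reach a core $\hat G$. The neighbors $w_1,w_2\ne u_j$ of $u_i$ in $\hat G$ represent disjoint sets $X_1,X_2\subseteq V(G^*)$. In $G_k$, put
$$W_p=a\big(\delta(X_p)\setminus(\delta(u_i)\cup\delta(u_j))\big),\qquad W=W_1+W_2.$$

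If $\hat G=K_4$, take its two Hamilton cycles through $f$. Otherwise root $\hat G$ at $u_i$ and apply (18) to the two patterns that use $f$. When $u_iw_p$ is unused, the connector costs at most $\frac13W_p-\frac13M_j-\frac16W_q$. In either case, the two tours have explicit cost bounds with average at most $\frac1{12}W-\frac13(M_i+M_j)$. Choosing the smaller bound and lifting gives
$$\psi(\pi^k)\le\tfrac13(M_k-M_i-M_j)+\tfrac1{12}W. \tag{19}$$

*Third bound.* In $G^*$, the edge that replaces $u_i$ joins $X_1$ to $X_2$. Distinct edges leaving $X_p$ in $G^*$ come from distinct edges leaving it in $G_k$. So $\delta(X_p)$ is a 3-edge cut of $G^*$, and it contains the edges counted by $W_p$. Apply (16) to the edge replacing $u_i$ and the set $X_p$ with larger $W_p$. Lifting gives
$$\psi(0)\le\tfrac16M_i+\tfrac13(M_j+M_k)-\tfrac16W. \tag{20}$$

Combining (18), (19) and (20) with weights $\frac13,\frac23,\frac13$ yields
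$$\psi(\pi^k)+\tfrac13\psi(0)\le\tfrac29(2M_k-M_i-M_j).$$
Summing over $k$ proves the second part of (17).

The prices of a core need no recursion, so all prices are found in one pass over the decomposition into cores. To construct a connector, we compare the explicit bounds and follow only the best option. The recursive calls are on smaller graphs, whose orders $n'$ satisfy $\sum(n'-2)\le n-2$. Hence there are polynomially many calls. Numbers change only by addition and by multiplication by fixed rationals, so their encoding lengths remain polynomial. ∎

*Proof of Theorem 2.* By Lemma 1, assume that $G$ is cubic. Given $a\ge0$ with $a(E)=1$, choose a root with $a(\delta(r))>0$ and set $b=0$. Complete each pattern as in the proof of Theorem 1, and choose the pattern with the best bound. Lemma 7 gives a tour of weight at most $\frac56-\frac16a(\delta(r))<\frac56$.

We finish as Carr and Vempala do in [4]. The algorithm is a separation oracle for the empty polytope
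$$\{a\ge0:\ a(E)=1,\ a\cdot T\ge\tfrac56\text{ for every tour }T\}.$$
The ellipsoid method [6] produces polynomially many tours whose constraints already make this polytope empty. By the minimax theorem, some convex combination of these tours has all coordinates at most $\frac56$. A linear program finds it. ∎

## 5 Concluding Remarks

Let $\alpha^*$ be the least $\alpha$ such that every 3-edge-connected graph has an $\alpha$-uniform cover. Lukoťka and Mazák [12] constructed 3-connected cubic graphs whose shortest tours have length at least $(\frac98-o(1))n$. Together with Theorem 1, this gives
$$\tfrac34\le\alpha^*\le\tfrac56-\tfrac1{3000}.$$
We have not determined $\alpha^*$, and the margin below $\frac56$ is small. In our proof it is limited mainly by the slack in (12), which pays for a side of a 3-edge cut that no odd edge enters. We also do not know whether a cover with a constant below $\frac56$ can be found in polynomial time.
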